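\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[bookmarks]{hyperref}

\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\Prob}{Prob}
\newcommand{\id}{\mathrm{id}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Fl}{\mathcal{F}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Bb}{\mathbb{B}}
\newcommand{\Kb}{\mathbb{K}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\vt}{\mathbin{\bar\otimes}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\red}{\mathrm{r}}
\newcommand{\cstar}{\texorpdfstring{$\mathrm{C}^*$-}{C*-}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
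\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{A Tits alternative for Fell bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the full cross-sectional \cstar algebra of a separable Fell bundle with type I unit fibre over an almost connected group is either nuclear or, in a precise sense, as complicated as the full \cstar algebra of a free group. In particular, it is nuclear as soon as it is exact or QWEP. For such bundles over connected Lie groups we then determine when the full and reduced algebras coincide.
\end{abstract}

\maketitle

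\tableofcontents

\section{Introduction}

A Fell bundle $\B=(B_t)_{t\in G}$ over a locally compact group $G$ has a full and a reduced cross-sectional \cstar algebra, $C^*(\B)$ and $C^*_\red(\B)$, see \cite{FD,EN}. Crossed products by global, partial and twisted actions are all of this form. Following Exel \cite{Exel}, the bundle is called \emph{amenable} if the two algebras coincide; this is also known as weak containment. Abadie, Buss and Ferraro \cite{ABF} proved that every Fell bundle is equivalent to a global action. They deduced that a bundle lying over an amenable action on a space is amenable, and has a nuclear algebra if $B_e$ is nuclear. For discrete groups there is a converse, since nuclearity of a crossed product forces the action to be amenable \cite{AD}. For connected groups there is none: by a theorem of Connes \cite{Connes}, every connected group has a nuclear \cstar algebra.

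What, then, makes the algebra of a Fell bundle over a connected group fail to be nuclear? For a discrete subgroup $\Gamma$ of $\mathrm{GL}_n(\Rb)$, the corresponding question is answered by the Tits alternative \cite{Tits}. Either $C^*(\Gamma)$ is nuclear or $\Gamma$ contains the free group $\F$ on two generators, and in the second case $C^*(\Gamma)$ is not even exact \cite{Wassermann}. Wiersma \cite{Wiersma} extended the last implication to groups whose $L^1$-algebra has a quasi-central approximate unit. But free subgroups of a connected group carry no such information, as $\mathrm{SL}_2(\Rb)$ shows.

We prove that the alternative nevertheless holds for the algebras. Call a \cstar algebra \emph{large} if the representations of $\F$ can be induced to it in such a way that each commutant is recovered by a conditional expectation (Definition~\ref{def:large}). Our main result, Theorem~\ref{thm:main}, concerns a separable Fell bundle $\B$ with type I unit fibre over an almost connected group, or over a closed subgroup of one. It says that \emph{$C^*(\B)$ is either nuclear or large}. Large algebras are neither exact nor QWEP. So nuclearity, exactness, the weak expectation property and QWEP are all equivalent for $C^*(\B)$ (Corollary~\ref{cor:equivalent}). To our knowledge this is new already for the full crossed products $C_0(X)\rtimes G$ by connected Lie groups.

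The alternative also applies to the weak containment problem. Extending work of Matsumura \cite{Matsumura}, Buss, Echterhoff and Willett \cite{BEW} showed that an action of an exact group on a commutative algebra has weak containment only if it is an amenable action. They also found that this fails for an action of $\mathrm{PSL}_2(\mathbb C)$ on the compact operators. It follows from our theorem that, for type I fibres, weak containment still implies nuclearity. When $G$ is a Lie group with finitely many components we obtain a complete criterion (Theorem~\ref{thm:classification}): \emph{$\B$ is amenable if and only if $C^*(\B)$ is nuclear and every noncompact simple factor of every semisimple Mackey little group is a Lorentz group $\mathrm{SO}_0(n,1)$ carrying the spin cocycle}. The example of \cite{BEW} is the case $n=3$.

The proof has three parts. In Section~\ref{sec:free} we find a measure preserving action of $\F$ on a cross section of a nonamenable locally free action of a Lie group. The closest earlier result is Bowen's Tits alternative for equivalence relations acting on hyperbolic spaces \cite{Bowen}. The theorems of Gaboriau and Lyons \cite{GL} and of Bowen, Hoff and Ioana \cite{BHI} need a Bernoulli extension, which would change the crossed product. We play ping-pong with random matrix products instead, an idea due to Guivarc'h \cite{Guivarch}. In Section~\ref{sec:commutants} we turn this action of $\F$ into covariant representations; freeness of $\F$ is what removes the twists. In Section~\ref{sec:alternative} we reduce to the locally free case by Mackey's method and Connes' theorem. Section~\ref{sec:amenability} treats amenability, and an appendix contains the representation theory needed there.

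The alternative also holds for every nuclear unit fibre over a connected Lie group, provided the stabilisers of primitive ideals have amenable identity components. We have not been able to remove this proviso (Remark~\ref{rem:limit}).

\section{Fell bundles and large \cstar algebras}\label{sec:large}

Throughout, locally compact groups are second countable, and Fell bundles and coefficient algebras of actions are separable.

\begin{notation}
We write $\F$ for the free group on $a,b$, and $G_0$ for the identity component of $G$. The symbols $\rtimes$ and $\otimes$ denote the full crossed product and the minimal tensor product, and ucp means unital completely positive. An \emph{expectation} is a conditional expectation, not necessarily normal. If $E\colon R\to S$ is an expectation between von Neumann algebras, applying it to matrix entries gives an expectation $E\otimes\id\colon R\vt\Bb(\Kc)\to S\vt\Bb(\Kc)$.
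\end{notation}

\begin{remark}\label{rem:kernels}
We use the following results of \cite[Sections 3--5]{ABF}. For a Fell bundle $\B$ over $G$, the algebra of kernels $A$ of $\B$ carries an action of $G$ with
\[
A\rtimes G\cong C^*(\B)\otimes\Kb(L^2(G)),\qquad A\rtimes_\red G\cong C^*_\red(\B)\otimes\Kb(L^2(G)),
\]
compatibly with the quotient maps. Moreover, $A$ is the closed span of the translates of an ideal Morita equivalent to $B_e$. Hence $A$ is type I, or nuclear, if $B_e$ is. The actions on $\hat A$ and $\Prim(A)$ envelop the partial actions of $\B$ on $\hat B_e$ and $\Prim(B_e)$, so they have the same stabilisers up to conjugacy.
\end{remark}

If $\E$ is a Hilbert $C^*(\F)$-module with a nondegenerate left action of a \cstar algebra $C$, every unitary representation $\rho$ of $\F$ on $\Kc$ induces a representation $\Ind_\E\rho$ of $C$ on $\E\otimes_\rho\Kc$. Its commutant contains $1\otimes T$ for all $T\in\rho(\F)'$.

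\begin{definition}\label{def:large}
We call $C$ \emph{large} if there is such an $\E$ with the property that, for every $\rho$, some ucp map $\Phi\colon(\Ind_\E\rho)(C)'\to\rho(\F)'$ satisfies $\Phi(1\otimes T)=T$ for all $T\in\rho(\F)'$.
\end{definition}

Largeness is a Morita invariant, because induction by an equivalence bimodule preserves commutants.

\begin{example}
If a discrete group $\Gamma$ contains $\F$, then $C^*(\Gamma)$ is large. Take ordinary induction, and let $\Phi$ be the compression to the trivial coset.
\end{example}

\begin{proposition}\label{prop:large}
A large \cstar algebra $C$ is neither exact nor QWEP.
\end{proposition}
\begin{proof}
Suppose that $C$ is exact. Let $J$ be an ideal in a unital \cstar algebra $B$, and represent $D=B/J$ faithfully and unitally on $\Hc$. A faithful unital representation of $(C^*(\F)\otimes B)/(C^*(\F)\otimes J)$ is given by commuting representations $\rho$ of $\F$ and $\sigma$ of $D$. Induce it by the exterior tensor product $\E\otimes B$. This shows that $\Ind_\E\rho$ and $1\otimes\sigma$ define a representation of $C\otimes B$. It vanishes on $C\otimes J$, so it factors through $C\otimes D$.

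By Arveson's theorem in the form \cite[Proposition 3.6.5]{BO}, $1\otimes\sigma$ extends to a ucp map $\Bb(\Hc)\to(\Ind_\E\rho)(C)'$. Composing with $\Phi$, we extend $\sigma$ to a ucp map $\Bb(\Hc)\to\rho(\F)'$. So the product of $\rho$ and $\sigma$ is continuous for the norm of $C^*(\F)\otimes_{\max}\Bb(\Hc)$. By Kirchberg's theorem \cite[Theorem 13.2.1]{BO} this is the minimal norm. Thus our quotient equals $C^*(\F)\otimes D$. Hence $C^*(\F)$ is exact, which is false \cite{Wassermann}.

Suppose that $C$ is QWEP. This property passes to the von Neumann algebra generated by a representation, to its commutant, and to the range of an expectation; also, an algebra is QWEP if its bidual is \cite[Proposition 4.1]{Ozawa}. Taking $\rho$ universal, we find that $C^*(\F)$ is QWEP. By \cite{Kirchberg} this gives a positive answer to Connes' embedding problem, contrary to \cite{MIP}.
\end{proof}

\begin{lemma}\label{lem:normal}
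Let $G$ act on $A$, and let $L$ be a closed normal subgroup such that $G/L$ is abelian or finite. If $A\rtimes L$ is large, so is $A\rtimes G$.
\end{lemma}
\begin{proof}
Induction from $L$ to $G$ is implemented by a Hilbert module. Let $\Pi$ be a representation of $A\rtimes L$ and $W$ the commutant of $\Ind_L^G\Pi$. By the imprimitivity theorem \cite{Green}, the elements of $W$ commuting with $C_0(G/L)$ are the operators $1\otimes T$ with $T$ in the commutant of $\Pi$. So we need an expectation of $W$ onto $W\cap C_0(G/L)'$. If $G/L$ is finite, take $T\mapsto\sum_z1_zT1_z$, summing over $z\in G/L$. If it is abelian, its characters act by multiplication operators that normalise $W$. Average over them with an invariant mean.
\end{proof}

\section{Free groups inside locally free actions}\label{sec:free}

In this section and the next, $Q$ is a Lie group and $\fs$ is the quotient of its Lie algebra by the radical. We fix a Euclidean norm on $\fs$ and write $\|q\|$ for the norm of $q\in Q$ acting on $\fs$. This action preserves the Killing form, so it has determinant $\pm1$. Let $\Fl_Q$ be the compact manifold of minimal parabolic subalgebras of $\fs$, on which $Q$ acts transitively.

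\begin{definition}
A \emph{$Q$-algebra} is a nonzero von Neumann algebra $R$ with separable predual and a continuous action $\beta$ of $Q$. It is \emph{tame} if there is an equivariant ucp map $C(\Fl_Q)\to Z(R)$.
\end{definition}

We can write $Z(R)=L^\infty(X,m)$ for a standard Borel $Q$-space $X$ \cite[Appendix B]{Zimmer}. An equivariant Borel map from an invariant conull subset of $X$ to $\Prob(\Fl_Q)$ makes $R$ tame. We call $R$ \emph{locally free} if almost all stabilisers in $X$ are discrete.

Fix a right Haar measure $m_Q$ and define $\delta$ by $m_Q(gE)=\delta(g)m_Q(E)$. A $\sigma$-finite measure $m$ on $X$ is \emph{balanced} if $m(gE)=\delta(g)m(E)$ for all $g$ and $E$. The \emph{pull-back} of $m$ along a countable-to-one Borel map $f$ is the measure $E\mapsto\int\#(E\cap f^{-1}(x))\dd m(x)$.

\begin{proposition}\label{prop:free}
Let $X$ be a standard Borel $Q$-space with discrete stabilisers and a nonzero balanced measure $m$. Suppose that $L^\infty(X,m)$ is not tame. Then there are a Borel set $Y\subseteq X$, a probability measure $\nu$ on $Y$, a $\nu$-preserving Borel action of $\F$ on $Y$ and a Borel cocycle $c\colon\F\times Y\to Q$ such that:
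\begin{enumerate}
\item $w\cdot y=c(w,y)y$ and $c(w,y)\neq e$ for all $y\in Y$ and $w\in\F\setminus\{1\}$;
\item the map $Q\times Y\to X$, $(q,y)\mapsto qy$, is countable-to-one, and it pulls $m$ back to a positive multiple of $m_Q\times\nu$.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Step 1: a cross section.} By \cite{Kechris}, some Borel set $Y_1$ meets every orbit in a nonempty countable set. The map $Q\times Y_1\to X$ is countable-to-one. The pull-back of $m$ is balanced, so it equals $m_Q\times\nu$ for a $\sigma$-finite measure $\nu$.

A \emph{bisection} in $Y\subseteq Y_1$ is a Borel map $c\colon B\to Q$, with $B\subseteq Y$, such that $y\mapsto c(y)y$ is an injection into $Y$. It is \emph{full} if this is a bijection of $Y$. The map $(q,y)\mapsto(qc(y)^{-1},c(y)y)$ is injective and preserves the fibres over $X$, so it preserves $m_Q\times\nu$. Hence bisections preserve $\nu$.

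There is a set $Y\subseteq Y_1$ of finite positive measure that admits no Borel map $\eta\colon Y\to\Prob(\Fl_Q)$ with
\begin{equation}\label{eq:field}
\eta(qy)=q\eta(y)\quad\text{for almost all $y$ and all $q$ with $qy\in Y$}.
\end{equation}
Indeed, after removing a null set from $Y$, such an $\eta$ extends to an equivariant map on $QY$. Countably many of these maps could be patched to show that $L^\infty(X,m)$ is tame. Fix such a $Y$ and normalise $\nu(Y)=1$.

By the Lusin--Novikov theorem, $\{(q,y):y,qy\in Y\}$ is a countable union of graphs of bisections. We may assume that $\|c\|$ is bounded on each of them, and that each either fixes all points or has disjoint domain and range. Extend each to a full bisection, using its inverse on the range in the second case and $e$ elsewhere. This gives a $\nu$-preserving action on $Y$ of a free group $\Gamma$ of countable rank, with a cocycle $c\colon\Gamma\times Y\to Q$. Choose a symmetric probability measure $\mu$ on $\Gamma$, supported exactly on $1$, the generators and their inverses, such that $\log\|c\|$ is integrable. Put
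\[
(\Omega,\mathbb P)=(\Gamma^{\mathbb Z}\times Y,\ \mu^{\mathbb Z}\times\nu),\qquad T((\gamma_i),y)=((\gamma_{i+1}),\gamma_0y).
\]
Let $c_n$, $n\in\mathbb Z$, be the cocycle over $T$ with $c_1=c(\gamma_0,y)$. By the random ergodic theorem \cite{Kakutani}, every $T$-invariant set is, up to a null set, of the form $\Gamma^{\mathbb Z}\times I$ with $I$ invariant under $\Gamma$.

\emph{Step 2: the limit $\ell=\lim_n\frac1n\int\log\|c_n\|\dd\mathbb P$ is positive.} This is the entropy argument of Furstenberg and Ledrappier \cite{Furstenberg,Ledrappier}. Let $D$ denote relative entropy. A random probability measure $\eta$ with mean $\bar\eta$ satisfies
\begin{equation}\label{eq:entropy}
\mathbb E\,D(\eta\|\zeta)=\mathbb E\,D(\eta\|\bar\eta)+D(\bar\eta\|\zeta)
\end{equation}
for each fixed $\zeta$. Let $\kappa$ be a smooth positive probability measure on $\Fl_Q$. The Lipschitz constants of $q$ and $q^{-1}$ on $\Fl_Q$ are bounded by a polynomial in $\|q\|$, so $D(q^{-1}\kappa\|\kappa)\le C(1+\log\|q\|)$. Put
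\[
\kappa_n(y)=\mathbb E(c_n^{-1}\kappa\mid y),\qquad I_n=\int D(c_n^{-1}\kappa\,\|\,\kappa_n(y))\dd\mathbb P.
\]
By \eqref{eq:entropy} with $\zeta=\kappa$, we have $I_n\le C(1+\int\log\|c_n\|\dd\mathbb P)$. Given $y$ and $\gamma_0$, the mean of $c_n^{-1}\kappa$ is $c_1^{-1}\kappa_{n-1}(\gamma_0y)$. So \eqref{eq:entropy} and the invariance of $\nu$ give
\[
I_n-I_{n-1}=\int D\bigl(c_1^{-1}\kappa_{n-1}(\gamma_0y)\,\|\,\kappa_n(y)\bigr)\dd\mathbb P.
\]
If $\ell=0$, these differences tend to $0$ along a subsequence. By Pinsker's inequality,
\[
\int_Y\|c(\gamma,y)^{-1}\kappa_{n-1}(\gamma y)-\kappa_n(y)\|\dd\nu(y)\to0
\]
along it, for $\gamma=1$ and for every generator $\gamma$. A weak$^*$ cluster point of this subsequence in $L^1(Y,C(\Fl_Q))^*$ then satisfies \eqref{eq:field}, a contradiction.

\emph{Step 3: attracting lines.} Replace $Y$ by an invariant subset of positive measure on which the top Lyapunov exponent of $c_n$ on $\fs$ is positive and has constant multiplicity $k$. On $V=\Lambda^k\fs$ the top exponent $\lambda=\lambda(y)$ is positive and simple. The Killing form induces an invariant nondegenerate symmetric form $\langle\ ,\ \rangle$ on $V$. Call two lines \emph{transverse} if they are not orthogonal.

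Apply the two-sided theorem of Oseledets \cite{Ruelle}. By invariance of the form, two Oseledets spaces are orthogonal unless their exponents have sum zero. So the bottom exponent is $-\lambda$, and it is simple. Let $\xi^-$ and $\xi^+$ be the lines with exponents $\lambda$ and $-\lambda$. They are isotropic and transverse, and $(\xi^+)^\perp$ is the sum of the Oseledets spaces other than $\xi^-$. Since $c_n$ grows exponentially more slowly on this sum than on $\xi^-$, the following holds for almost all $\omega\in\Omega$.
\begin{itemize}
\item[($*$)] As $n\to\infty$, the operator $c_n(\omega)$ on $V$, divided by its norm, is asymptotic to a rank one operator with kernel $\xi^+(\omega)^\perp$ and image $\xi^-(T^n\omega)$.
\end{itemize}
The line $\xi^\pm$ consists of the vectors contracted at rate $\lambda$ by $c_{\pm n}$. Thus $\xi^+$ is a function of $(y,\gamma_0,\gamma_1,\dots)$, and $\xi^-$ is the same function of $(y,\gamma_{-1}^{-1},\gamma_{-2}^{-1},\dots)$. As $\mu$ is symmetric, $\xi^+$ and $\xi^-$ are independent given $y$, with the same law $\nu_y$.

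Four independent samples from $\nu_y$ are therefore pairwise transverse, almost surely. Being isotropic, they are also distinct. Index them by the letters $s\in\{a^{\pm1},b^{\pm1}\}$. Using a countable base of the projective space, we find open sets $O_s$ and compact neighbourhoods $O_s'$ of $\overline{O_s}$ such that the $O'_s$ are pairwise disjoint and pairwise transverse, and
\[
Y_0=\{y:\nu_y(O_s)>0\text{ for all }s\}
\]
has positive measure. Define
\[
Q_s=\{q\in Q:\ qO'_t\subseteq O'_s\text{ for }t\ne s^{-1},\ \ q^{-1}O'_t\subseteq O'_{s^{-1}}\text{ for }t\neq s\}.
\]

\emph{Step 4: ping-pong.} For $s=a,b$ take a bisection in $Y_0$ with values in $Q_s$ that is maximal up to null sets. Let $B$ and $B'$ be the complements in $Y_0$ of its domain and range. Then $\nu(B\cap I)=\nu(B'\cap I)$ for every $\Gamma$-invariant $I$. Suppose that $\nu(B)>0$, and put
\[
\Omega_B=\{y\in B,\ \xi^+\in O_{s^{-1}}\},\qquad\Omega_{B'}=\{y\in B',\ \xi^-\in O_s\}.
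\]
We ignore null sets. The points whose forward orbit visits $\Omega_{B'}$ infinitely often form an invariant set $\Gamma^{\mathbb Z}\times I$, which contains $\Omega_{B'}$ by recurrence. Since $\nu_y(O_s)>0$ on $B'$, we have $B'\subseteq I$, and hence $B\subseteq I$.

So let $\omega\in\Omega_B$, and let $n\to\infty$ through its visiting times. By $(*)$, a subsequence of the normalised $c_n(\omega)$ converges to an operator $u\mapsto\langle v^+,u\rangle v^-$ with $[v^+]\in O_{s^{-1}}$ and $[v^-]\in\overline{O_s}$. The inverse of $c_n(\omega)$ is its adjoint for the form, so the normalised inverses converge to $u\mapsto\langle v^-,u\rangle v^+$. Hence $c_n(\omega)\in Q_s$ for some visiting time $n$. Now $\mathbb P(\Omega_B)>0$ and $\Gamma$ is countable. So some $\gamma\in\Gamma$ maps a non-null subset of $B$ into $B'$, with $c(\gamma,\cdot)\in Q_s$ on that subset. This contradicts maximality.

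We have found full bisections with values in $Q_a$ and $Q_b$ on a conull subset of $Y_0$, which is our final $Y$. They define the action of $\F$ and the cocycle $c$. Let $w=s_n\cdots s_1$ be a nonempty reduced word and choose a letter $t\notin\{s_1^{-1},s_n\}$. Then $c(w,y)O'_t\subseteq O'_{s_n}$, so $c(w,y)\neq e$.
\end{proof}

\section{Perturbations of commutants}\label{sec:commutants}

A covariant representation can be modified by a cocycle with values in the commutant of the coefficient algebra. The next definition records which algebras can be reached in this way. A \emph{cocycle} for an action $\beta$ is a strongly continuous family of unitaries with $w_{gh}=w_g\beta_g(w_h)$; Borel families with this property are automatically continuous.

\begin{definition}
For $Q$-algebras $R$ and $S$ we write $S\prec R$ if there are a cocycle $w$ for $\beta\otimes\id$ on $R\vt\Bb(\ell^2)$, a projection $p$ fixed by the action $\Ad w_g\circ(\beta_g\otimes\id)$, and an equivariant expectation of $p(R\vt\Bb(\ell^2))p$ onto a von Neumann subalgebra equivariantly isomorphic to $S$.
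\end{definition}

\begin{lemma}\label{lem:rules}
The relation $\prec$ is transitive. Moreover, for a $Q$-algebra $R$:
\begin{enumerate}
\item if an amenable discrete group $\Lambda$ acts on $R$ commuting with $Q$, there is an equivariant expectation $R\to R^\Lambda$, so $R^\Lambda\prec R$;
\item if $p,q\in R$ are nonzero invariant projections and $p$ has central support $1$, then $qRq\prec pRp$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $E$ be the expectation witnessing $S\prec R$. A cocycle in $S\vt\Bb(\ell^2)$ extends to $R\vt\Bb(\ell^2)\vt\Bb(\ell^2)$ by adding $(1-p)\otimes1$. The map $E\otimes\id$ remains equivariant after this second perturbation because it is a bimodule map. This proves transitivity. For (1), average with an invariant mean. For (2), there is an isometry $v\in R\vt\Bb(\ell^2)$ with $vv^*=p\otimes1$. Then $w_g=v(\beta_g\otimes\id)(v^*)$ is a cocycle in $pRp\vt\Bb(\ell^2)$, and $\Ad v$ identifies the perturbed action with the action on $R\vt\Bb(\ell^2)$. The latter has $qRq$ as an invariant corner.
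\end{proof}

\begin{lemma}\label{lem:core}
Let $R$ be locally free and not tame. There is a $Q$-algebra $S\prec R$ of type $\mathrm{II}_\infty$, also locally free and not tame, with an equivariant extended centre-valued trace, whose centre is $L^\infty(X,m)$ for a balanced measure $m$.
\end{lemma}
\begin{proof}
Fix a faithful normal state $\varphi$ on $R$. The functions
\[
w_g(t)=(D\varphi:D(\varphi\circ\beta_g^{-1}))_{-t}
\]
form a cocycle in $R\vt\Bb(L^2(\Rb))$. The perturbed action commutes with the tensor product of $\sigma^\varphi$ and translation, whose fixed point algebra is the semifinite core $R\rtimes_{\sigma^\varphi}\Rb$ \cite[Chapters X and XII]{Takesaki}. It also commutes with the dual action, whose fixed point algebra in the core is $R$, with its original action. Let $S_1$ be the tensor product of the core and the hyperfinite $\mathrm{II}_\infty$ factor, on which $Q$ acts trivially. That factor is the commutant of a locally finite group of unitaries. So $S_1\prec R$ by Lemma~\ref{lem:rules}.

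Let $\tau_1$ be a faithful normal semifinite trace on $S_1$, and $\tau_2$ a faithful normal state on $Z(S_1)$. Define real cocycles $\omega_1,\omega_2$, affiliated with $Z(S_1)$, by
\[
\tau_i(e^{\omega_i(g)}\,\cdot\,)=\delta(g)\,\tau_i\circ\beta_g^{-1}.
\]
Translation by $(\omega_1(g),\omega_2(g))$ is a cocycle in $Z(S_1)\vt\Bb(L^2(\Rb^2))$. It commutes with the characters of $\Rb^2$ up to central unitaries. Hence $S=S_1\vt L^\infty(\Rb^2)$, with the perturbed action, satisfies $S\prec S_1$. The trace $\tau=\tau_1\otimes e^{t_1}\dd t$ on $S$ and the measure $m=\tau_2\otimes e^{t_2}\dd t$ on $Z(S)$ are both multiplied by $\delta(g)$ under $g$. So $m$ is balanced, and the centre-valued trace $\mathrm{Tr}$ with $\tau=m\circ\mathrm{Tr}$ is equivariant.

Finally, $Z(R)\subseteq Z(S)$ equivariantly, so $S$ is locally free. Averaging over the translations of $\Rb^2$ and then over the dual action gives an equivariant expectation $Z(S)\to Z(R)$. So $S$ is not tame.
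\end{proof}

Apply Proposition~\ref{prop:free} to the space $(X,m)$ just obtained. On $\tilde X=Q\times Y$, the left action of $Q$ commutes with the action
\[
w\cdot(q,y)=(qc(w,y)^{-1},w\cdot y)
\]
of $\F$. The latter is free and preserves the countable fibres over $X$. So it has a Borel fundamental domain $D$, and $X_1=\tilde X/\F$ is a standard Borel $Q$-space over $X$.

\begin{lemma}\label{lem:abelian}
In this situation $L^\infty(X_1)\prec R$.
\end{lemma}
\begin{proof}
Let $X'\to X$ be a countable-to-one equivariant Borel map. Identify $X'$ with a Borel subset of $X\times\mathbb N$ whose fibres are initial segments. The action on $X'$ is then given by a cocycle of permutation matrices over $L^\infty(X)$. Perturbing by it makes the diagonal algebra $S(X')=1_{X'}(S\vt\ell^\infty)$ a $Q$-algebra, with centre $L^\infty(X')$, and $S(X')\prec S$.

Put $\tilde S=S(\tilde X)$. The action of $\F$ on $\tilde X$ gives an action $\gamma$ on $\tilde S$ commuting with $Q$, and $\tilde S^\F=S(X_1)$. The centre-valued trace $\mathrm{Tr}\otimes\id$ is equivariant for both groups. Since $L^\infty(Q)$ lies equivariantly in the centre, the imprimitivity theorem \cite[Section X.4]{Takesaki} gives $\tilde S=L^\infty(Q)\vt\tilde S^Q$. So $\tilde S^Q$ is of type $\mathrm{II}_\infty$ with centre $L^\infty(Y)$, and the trace restricts to an $\F$-equivariant extended centre-valued trace on it.

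Choose a projection $f\in\tilde S^Q$ of trace $1$. For $s=a,b$, the finite projections $\gamma_s(f)$ and $f$ have the same trace. Thus $v_s\gamma_s(f)v_s^*=f$ for a unitary $v_s\in\tilde S^Q$. Because $\F$ is free, $v_a$ and $v_b$ extend to a cocycle $v$ for $\gamma$. Let $P$ be the fixed point algebra in $M_2(\tilde S)$ of the action $\Ad\operatorname{diag}(1,v_w)\circ\gamma_w$. It is a $Q$-algebra with invariant projections $p=\operatorname{diag}(1,0)$ and $q=\operatorname{diag}(0,f)$. Multiplication by $1_D$ identifies $P$ with $M_2(1_D\tilde S)$. Hence $p$ has central support $1$, and $qPq$ is finite with centre $L^\infty(X_1)$. The canonical centre-valued trace of $qPq$ is an equivariant expectation. Therefore
\[
L^\infty(X_1)\prec qPq\prec pPp=S(X_1)\prec S\prec R.\qedhere
\]
\end{proof}

Now let a group $N$ act on $A$, and let $H$ be a closed normal subgroup with $N/H=Q$. For a covariant representation $(\pi,U)$ of $(A,N)$ on a separable Hilbert space $\Hc$, conjugation by $U$ makes
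\begin{equation}\label{eq:R}
R=(\pi(A)\cup U(H))'
\end{equation}
a $Q$-algebra. The commutant of $(\pi,U)$ is $R^Q$.

\begin{theorem}\label{thm:wild}
If $R$ is locally free and not tame, then $A\rtimes N$ is large. The module $\E$ can be chosen so that every $\Ind_\E\rho$, restricted to $(A,H)$, is contained in a multiple of $(\pi,U|_H)$.
\end{theorem}
\begin{proof}
Let $w$, $p$ and $E$ witness $L^\infty(X_1)\prec R$, and write $\dot n=nH$. On $\Hc_1=p(\Hc\otimes\ell^2)$ we have the covariant representation $\pi_1=\pi\otimes1$, $U_1(n)=w_{\dot n}(U(n)\otimes1)$. Its algebra \eqref{eq:R} is $R_1=p(R\vt\Bb(\ell^2))p$, and $E\colon R_1\to L^\infty(X_1)$ is equivariant.

Let $u\colon\tilde X\to\F$ take the value $x$ on $xD$. For $g\in Q$, the function
\[
W_g(z)=u(z)^{-1}u(g^{-1}z)
\]
is $\F$-invariant, so it is an $\F$-valued function on $X_1$. These functions satisfy the cocycle identity. Regard $W_g$ as the unitary $\sum_{x\in\F}1_{\{W_g=x\}}\otimes x$ on the Hilbert module $\E=\Hc_1\otimes C^*(\F)$; the sum converges strictly. We have $W_g=1$ on $D\cap gD$, so $1_{\{W_g=1\}}\to1$ strongly as $g\to e$. Hence $\pi_1\otimes1$ and $n\mapsto W_{\dot n}(U_1(n)\otimes1)$ form a strictly continuous covariant representation on $\E$. This defines the left action of $A\rtimes N$, and the last assertion is clear.

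Let $\rho$ be a representation of $\F$ on $\Kc$. The commutant of $\Ind_\E\rho$ consists of the elements of $R_1\vt\Bb(\Kc)$ fixed by the action perturbed by $\rho(W)$. The bimodule map $E\otimes\id$ sends such an element to a fixed element $h$ of $L^\infty(X_1)\vt\Bb(\Kc)$. Then $\tilde h=\rho(u)h\rho(u)^*\in L^\infty(\tilde X)\vt\Bb(\Kc)$ is $Q$-invariant. So it depends only on $y\in Y$, and $\tilde h(x\cdot y)=\rho(x)\tilde h(y)\rho(x)^*$ for $x\in\F$. Since $\F$ preserves $\nu$, the operator $\int_Y\tilde h\dd\nu$ lies in $\rho(\F)'$. The resulting map $\Phi$ is ucp and sends $1\otimes T$ to $T$ for $T\in\rho(\F)'$.
\end{proof}

The tame case is handled by the usual Reiter functions.

\begin{lemma}\label{lem:tame}
If $Q/Q_0$ is amenable and $R$ is tame, then there is an expectation $R\to R^Q$, and $(\pi,U)$ is weakly contained in $\Ind_H^N(\pi,U|_H)$.
\end{lemma}
\begin{proof}
The stabilisers of the transitive action on $\Fl_Q$ are amenable, so this action is amenable \cite[Section 2]{AD}. That is, there are continuous compactly supported $k_n\colon Q\to C(\Fl_Q)^+$ with $\int k_n=1$ and $\|\int|g\cdot k_n(g^{-1}q)-k_n(q)|\dd q\|\to0$, locally uniformly in $g$; here $\dd q$ is left Haar measure. Composing with an equivariant ucp map gives functions $f_n\colon Q\to Z(R)^+$ with the same properties. Any point-ultraweak cluster point of the maps $x\mapsto\int f_n(q)\beta_q(x)\dd q$ is an expectation onto $R^Q$. The isometries $\Hc\to L^2(Q,\Hc)$, $\xi\mapsto f_n(\cdot)^{1/2}\xi$, intertwine $\pi$ with $1\otimes\pi$, and asymptotically intertwine $U$ with $\lambda_Q\otimes U$. The pair $(1\otimes\pi,\lambda_Q\otimes U)$ is the induced representation.
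\end{proof}

\section{The alternative}\label{sec:alternative}

Let $G$ be almost connected and act on $A$. By the Gleason--Yamabe theorem there is a compact normal subgroup $K$ such that $G/K$ is a Lie group with finitely many components. If $G$ is a Lie group we take $K=\{e\}$. Let $\fg$ be the Lie algebra of $G/K$, and let $L\subseteq G$ be the preimage of the closure of the commutator subgroup of $(G/K)_0$.

The derived algebra of a linear Lie algebra is algebraic \cite[Corollary 7.9]{Borel}. Hence $\Ad(L)\subseteq\mathrm{GL}(\fg)$ is the identity component of a real algebraic group. In particular, its orbits in the Grassmannians of $\fg$ are locally closed \cite[Theorem 3.1.3]{Zimmer}, and its stabilisers there have finitely many components.

\begin{proposition}\label{prop:reduction}
Suppose that $A\rtimes G$ is not large, and let $(\pi,U)$ be a factorial covariant representation of $(A,L)$ on a separable Hilbert space. Then there are closed subgroups $K\subseteq H\lhd N\subseteq L$ and a covariant representation $(\pi_0,U_0)$ of $(A,N)$ such that:
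\begin{enumerate}
\item $(\pi,U)=\Ind_N^L(\pi_0,U_0)$, and the two have isomorphic commutants;
\item $H/K$ is connected, and $H$ fixes the centre of $M_0=(\pi_0(A)\cup U_0(K))''$;
\item $Q=N/H$ has an amenable component group, and $R=(\pi_0(A)\cup U_0(H))'$ is tame;
\item if $K=\{e\}$ and $A$ is type I, then $H=(L_x)_0$ for almost every $x\in\hat A$ in the central decomposition of $\pi_0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $M=(\pi(A)\cup U(K))''$. The group $L/K$ acts ergodically on $Z(M)=L^\infty(X)$, where we may take $X$ to be a compact metrisable $L/K$-space. Let $\fh_x\subseteq\fg$ be the Lie algebra of the stabiliser of $x$. The map $x\mapsto\fh_x$ is equivariant, and it is Borel because $\{(x,v):v\in\fh_x\}$ is closed. By ergodicity it takes almost all its values in a single orbit $\Ad(L)\fh\cong L/N$, where $N$ is the normaliser of $\fh$ in $L$. Let $H/K$ be the connected subgroup with Lie algebra $\fh$. It is closed, being the identity component of a stabiliser. The kernel of $\Ad$ on $N/K$ is central and the image has finitely many components. So the component group of $Q=N/H$ is virtually abelian.

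We have an equivariant inclusion $L^\infty(L/N)\subseteq Z(M)$. By the imprimitivity theorem, $(\pi,U)$ is induced from a covariant representation $(\pi_0,U_0)$ of $(A,N)$. Choose a Borel section $s\colon L/N\to L$, and let $\Pi_0$ be the integrated form of $(\pi_0,U_0|_K)$. Then $d\in A\rtimes K$ acts by the function $z\mapsto\Pi_0(s(z)^{-1}\cdot d)$. As $M$ contains the diagonal algebra, $M=L^\infty(L/N)\vt M_0$. Thus $X\cong L\times_NX_0$ over $L/N$, up to null sets, where $Z(M_0)=L^\infty(X_0)$. So almost every point of $X_0$ has a stabiliser with Lie algebra $\fh$. This gives (2). It also gives (4), since in that case $\hat A$ with suitable measures serves as a model for $X$ and $X_0$. Since $Z(M_0)\subseteq Z(R)$, the $Q$-algebra $R$ is locally free.

Let $(\pi_1,U_1)$ be any covariant representation of $(A,N)$ whose restriction to $(A,K)$ is contained in a multiple of $\Pi_0$. That restriction is $\theta\circ\Pi_0$ for a normal representation $\theta$ of $M_0$. In $\Ind_N^L(\pi_1,U_1)$, the algebra $A\rtimes K$ therefore generates $(\id\otimes\theta)(M)$, which contains $L^\infty(L/N)$. By the imprimitivity theorem, induction preserves the commutant of $(\pi_1,U_1)$. In particular (1) holds.

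If $R$ were not tame, the previous paragraph would apply to all the representations $\Ind_\E\rho$ of Theorem~\ref{thm:wild}. Then $A\rtimes L$ would be large, and so would $A\rtimes G$, by two applications of Lemma~\ref{lem:normal}. This proves (3).
\end{proof}

\begin{theorem}\label{thm:main}
Let $\B$ be a separable Fell bundle over a second countable group $G$. Assume one of the following:
\begin{enumerate}
\item[(a)] $G$ is a closed subgroup of a second countable almost connected group, and $B_e$ is type I;
\item[(b)] $G$ is a Lie group with finitely many components, $B_e$ is nuclear, and the stabilisers in $\Prim(B_e)$ have amenable identity components.
\end{enumerate}
Then $C^*(\B)$ is either nuclear or large, and not both.
\end{theorem}
\begin{proof}
The two cases exclude each other by Proposition~\ref{prop:large}. By Remark~\ref{rem:kernels} we may replace $C^*(\B)$ by $A\rtimes G$. If $G$ is closed in $G'$, then $A\rtimes G$ is Morita equivalent to $(\Ind_G^{G'}A)\rtimes G'$, and the induced algebra is type I if $A$ is. So we may assume that $G$ is almost connected.

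Suppose that $A\rtimes G$ is not large. Since $G/L$ is amenable, it suffices to show that $A\rtimes L$ is nuclear \cite[Proposition 14]{Green}. By \cite{Connes,CE}, this holds if every factorial representation on a separable Hilbert space has an injective commutant. In the notation of Proposition~\ref{prop:reduction} this commutant is $R^Q$, which is the range of an expectation on $R$ by Lemma~\ref{lem:tame}. It remains to see that $R'=(\pi_0(A)\cup U_0(H))''$ is injective. Disintegrate $(\pi_0,U_0|_H)$ over $Z(M_0)$, with which it commutes.

In case (a), the algebra $A\rtimes K\subseteq A\otimes\Kb(L^2(K))$ is type I. So in almost every fibre it generates a type I factor $\Bb(\Hc_1)\otimes1$, normalised by $H$. There $U_0(h)=V_h\otimes W_h$, where $W$ is a projective representation of the connected group $H/K$. The fibre of $R'$ is $\Bb(\Hc_1)\vt W(H)''$. Now $W$ lifts to a representation of a connected central extension of $H/K$ by the circle. Representations of connected groups generate injective algebras \cite[Corollary 6.9]{Connes}. So $R'$ is a direct integral of injective algebras, and is injective.

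In case (b), almost every fibre of $\pi_0$ is a factor representation, whose kernel is an $H$-invariant primitive ideal. So the connected group $H$ is amenable. Then $A\rtimes H$ is nuclear, and again $R'$ is injective.
\end{proof}

\begin{corollary}\label{cor:equivalent}
For $\B$ as in Theorem~\ref{thm:main}, the following properties of $C^*(\B)$ are equivalent: nuclearity, exactness, the weak expectation property, and QWEP.
\end{corollary}
\begin{proof}
Nuclearity implies the others, and a large algebra has none of them.
\end{proof}

This applies to $C^*(G)$ for every closed subgroup $G$ of an almost connected group, and to all crossed products by continuous twisted partial actions of such groups on second countable locally compact Hausdorff spaces.

\begin{corollary}\label{cor:amenable}
If $\B$ is as in Theorem~\ref{thm:main} and is amenable, then $C^*(\B)$ is nuclear.
\end{corollary}
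\begin{proof}
Closed subgroups of almost connected groups are exact \cite{KW}. As $A$ is nuclear, $A\rtimes_\red G$ is exact. So $C^*(\B)=C^*_\red(\B)$ is exact.
\end{proof}

\begin{remark}\label{rem:limit}
The assumptions on $B_e$ were needed only to show that $R'$ is injective. The case we cannot handle is that of a nonamenable connected group acting by outer automorphisms on a factor generated by $A$. We do not know whether the alternative holds there.
\end{remark}

\section{Little groups and amenability}\label{sec:amenability}

In this section $G$ is a Lie group with finitely many components. A covariant representation is \emph{tempered} if it factors through the reduced crossed product. Temperedness passes to induced representations, direct integrals and weakly contained representations. We use the following form of the commutant amenability criterion of \cite{BEW}.

\begin{lemma}\label{lem:tempered}
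Let a closed subgroup $H\subseteq G$ act on $A$. A covariant representation $(\pi,U)$ is tempered if and only if there is an $H$-equivariant ucp map $C(\Fl_G)\to\pi(A)'$.
\end{lemma}
\begin{proof}
If $(\pi,U)$ is tempered, extend it by Arveson's theorem from $M(A\rtimes_\red H)$ to $M((A\otimes C(\Fl_G))\rtimes_\red H)$. Both $A$ and $H$ lie in the multiplicative domain, so the restriction to $C(\Fl_G)$ is as required. Conversely, given such a map, Stinespring's construction dilates $(\pi,U)$ to a covariant representation of $A\otimes C(\Fl_G)$. This is tempered because $H$ acts amenably on $\Fl_G$, and its restriction to $(A,H)$ contains $(\pi,U)$.
\end{proof}

A \emph{pair} $(H,\sigma)$ is a Lie group with a Borel $2$-cocycle with values in the circle. We call it \emph{amenable} if its Fell line bundle is, that is, if $C^*(H,\sigma)=C^*_\red(H,\sigma)$. Applying Lemma~\ref{lem:tempered} to an action on the compact operators, we see that a $\sigma$-representation $W$ of a closed subgroup $H\subseteq G$ on $\Kc$ is tempered if and only if there is an $\Ad W$-equivariant ucp map $C(\Fl_G)\to\Bb(\Kc)$. Amenability of such a pair passes to closed normal subgroups. Indeed, a $\sigma$-representation of a normal subgroup is weakly contained in the restriction of the representation it induces.

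Let $\B$ be a Fell bundle over $G$ with type I unit fibre, and $A$ its algebra of kernels. Each $x\in\hat A$ has a closed stabiliser $G_x$ and a Mackey obstruction $\sigma_x$. For a closed subgroup $H\subseteq G_x$, the covariant representations of $(A,H)$ that restrict on $A$ to a multiple of $x$ correspond to the $\sigma_x$-representations of $H$. By Lemma~\ref{lem:tempered} this correspondence respects temperedness. We call the pairs $((G_x)_0,\sigma_x)$ the \emph{isotropy pairs} of $\B$.

\begin{theorem}\label{thm:isotropy}
The bundle $\B$ is amenable if and only if $C^*(\B)$ is nuclear and all its isotropy pairs are amenable.
\end{theorem}
\begin{proof}
Let $\B$ be amenable. Then $C^*(\B)$ is nuclear by Corollary~\ref{cor:amenable}. Take a $\sigma_x$-representation $W$ of $G_x$ on a separable space $\Kc$, and induce the corresponding covariant representation to a representation $(\pi,U)$ of $(A,G)$. The map $G/G_x\to\hat A$ is injective and $A$ is type I, so the centre of $\pi(A)''$ is $L^\infty(G/G_x)$. Hence $\pi(A)'$ consists of the bounded measurable functions $f\colon G\to\Bb(\Kc)$ with $f(gh)=W_h^*f(g)W_h$. Lemma~\ref{lem:tempered} gives an equivariant ucp map $C(\Fl_G)\to\pi(A)'$. Its values have norm continuous orbits, so they are continuous functions. Evaluating at $e$ shows that $W$ is tempered. Thus $(G_x,\sigma_x)$ is amenable, and so is $((G_x)_0,\sigma_x)$.

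For the converse, note that $A\rtimes G$ is not large. Apply Proposition~\ref{prop:reduction} to an irreducible covariant representation $(\pi,U)$ of $(A,L)$. For almost every $x$ in the decomposition of $\pi_0$, the group $H=(L_x)_0$ is normal in $(G_x)_0$, so $(H,\sigma_x)$ is amenable. Hence $(\pi_0,U_0|_H)$ is a direct integral of tempered representations. By Lemma~\ref{lem:tame}, $(\pi_0,U_0)$ is tempered, and therefore so is $(\pi,U)$. Thus $A\rtimes L=A\rtimes_\red L$. Since $G/L$ is amenable, every covariant representation of $(A,G)$ is weakly contained in the one induced from its restriction to $L$, and so is tempered.
\end{proof}

The theorem can be applied to the isotropy pairs themselves. Let $(H,\sigma)$ be a pair with $H$ connected and not semisimple. Let $V$ be the closure of the last nontrivial term of the derived series of the radical of $H$; it is a connected abelian normal subgroup. Taking sections over the cosets of $V$ turns the line bundle of $(H,\sigma)$ into a Fell bundle over $H/V$ with unit fibre $C^*(V,\sigma)$, see \cite[VIII.6]{FD}. The full algebra is unchanged, and so is the reduced one because $V$ is amenable. The unit fibre is type I, being a quotient of the algebra of a connected nilpotent Lie group. The full algebra is nuclear by Connes' theorem. So, by Theorem~\ref{thm:isotropy}, $(H,\sigma)$ is amenable if and only if the isotropy pairs of this new bundle are. We call them the \emph{successors} of $(H,\sigma)$. They have smaller dimension.

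\begin{definition}\label{def:lorentz}
The \emph{little pairs} of $\B$ are its isotropy pairs and their iterated successors. A pair $(S,\sigma)$ with $S$ connected and semisimple, possibly trivial, is \emph{Lorentzian} if every noncompact simple factor of $S$ is isomorphic to some $\mathrm{SO}_0(n,1)$, $n\ge2$, and $\sigma$ restricts on it to the class of the double cover $\mathrm{Spin}(n,1)$.
\end{definition}

\begin{theorem}\label{thm:classification}
A separable Fell bundle with type I unit fibre over a Lie group with finitely many components is amenable if and only if its full \cstar algebra is nuclear and all its semisimple little pairs are Lorentzian.
\end{theorem}
\begin{proof}
By induction on the dimension, all isotropy pairs are amenable if and only if all semisimple little pairs are. Now combine Theorems~\ref{thm:isotropy} and~\ref{thm:lorentz}.
\end{proof}

\begin{example}
Consider the Poincar\'e group $\Rb^{3,1}\rtimes\mathrm{SO}_0(3,1)$ with the spin cocycle. The successors are $\mathrm{SO}_0(3,1)$ and $\mathrm{SO}_0(2,1)$ with their spin cocycles, together with pairs whose groups are amenable. So this pair is amenable.
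\end{example}

\appendix

\section{Projective representations of semisimple groups}

Let $S$ be a connected semisimple Lie group, $\tilde S=\prod_iS_i$ its universal cover written as a product of simple groups, and $\Delta$ the kernel of $\tilde S\to S$. Cocycle classes $\sigma$ on $S$ correspond to characters $\chi$ of $\Delta$, and $\sigma$-representations correspond to representations of $\tilde S$ in which $\Delta$ acts by $\chi$. The centre of the universal cover of $\mathrm{SO}_0(n,1)$ is generated by the lift $z$ of a full rotation. It has order two if $n\geq3$ and is infinite if $n=2$. We call $z\mapsto-1$ the \emph{spin character}. So $(S,\sigma)$ is Lorentzian exactly when each noncompact $S_i$ covers a Lorentz group, with $z_i\in\Delta$ and $\chi(z_i)=-1$.

We use the standard structure theory \cite{Knapp}. Let $\mathfrak a$ be a maximal split abelian subalgebra, $\varrho$ the half sum of the positive restricted roots with multiplicities, and $\Xi$ Harish-Chandra's function. Then $\Xi(\exp X)\le C(1+|X|)^de^{-\varrho(X)}$ for all $X\in\mathfrak a$. Call a unitary representation $\pi$ of $\tilde S$ \emph{slow} if, for some smooth vector $v$ and some $X\in\mathfrak a$,
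\[
\liminf_{t\to\infty}\tfrac1t\log|\langle\pi(\exp tX)v,v\rangle|>-\varrho(X).
\]
A tempered $\sigma$-representation is not slow; compare \cite{CHH}. Indeed, by Lemma~\ref{lem:tempered} and the imprimitivity theorem, it is contained in a representation induced from a minimal parabolic subgroup. Smooth vectors of the latter are continuous sections over a compact base. So their coefficients are bounded by multiples of $\Xi$.

\begin{proposition}\label{prop:slow}
Let $\tilde S$ be simply connected, simple and noncompact, and let $\chi$ be a character of its centre $Z$. Unless $\tilde S$ covers a Lorentz group and $\chi$ is the spin character, $\tilde S$ has a slow representation with central character $\chi$.
\end{proposition}
\begin{proof}
Suppose first that the real rank is one. The trivial representation is slow. This settles $\mathfrak{so}(n,1)$ for $n\ge3$, and also $\mathfrak f_{4(-20)}$, where $Z$ is trivial. In the remaining cases, let $X$ be the standard generator of a hyperbolic rotation, with entries $\cosh t$ and $\sinh t$ in $\exp tX$.

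For $\mathfrak{su}(n,1)$, $n\geq1$, we have $\varrho(X)=n$ and $Z\cong\mathbb Z$. For $\lambda>0$, the group acts unitarily on the space of holomorphic functions on the ball with reproducing kernel $(1-\langle\zeta,\zeta'\rangle)^{-\lambda}$. A generator of $Z$ acts by $e^{2\pi i\lambda/(n+1)}$, and the coefficient of the constant function has modulus $(\cosh t)^{-\lambda}$. So the representation is slow for $\lambda<n$. With conjugates and the trivial representation, we obtain the values $e^{2\pi i\lambda/(n+1)}$ for all $|\lambda|<n$. These fill the circle if $n\ge2$. If $n=1$, which is the case $\mathfrak{so}(2,1)$, they miss only $-1$.

The group $\mathrm{Sp}(n,1)$, $n\ge2$, is simply connected, with $Z=\{\pm1\}$ and $\varrho(X)=2n+1$. It preserves a real symplectic form on $\mathbb H^{n+1}$, so it acts by the oscillator representation. We realise this on $L^2(\Rb^{2n-2})\otimes L^2(\Rb^4)$, with $\exp tX$ acting by dilation on the second factor. Let $v$ be the tensor product of a Hermite function and a Gaussian, both of norm one. Its coefficient is $(\cosh t)^{-2}$, and $v$ can be even or odd. So the even and odd parts are both slow, and $-1$ acts on them by opposite signs.

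Now let the rank be at least two. There is a simple restricted root $\alpha$ such that $2\alpha$ is not a root and $\langle\beta,\alpha^\vee\rangle=-1$ for some root $\beta$. Indeed, take a long simple root and a neighbour of it in the Dynkin diagram; in type $BC$, take $\alpha=e_1-e_2$. The root spaces $\fg_{\pm\alpha}$ generate a subalgebra $\fg^\alpha\cong\mathfrak{so}(m+1,1)$, where $m=\dim\fg_\alpha$. Let $j\colon S_\alpha\to\tilde S$ be the homomorphism from the corresponding simply connected group. The generator $z$ of its centre lifts the element $-1$ of a root subgroup $\mathrm{SL}_2(\Rb)$. So $\Ad j(z)$ acts on each $\fg_\beta$ by $(-1)^{\langle\beta,\alpha^\vee\rangle}$, and trivially on the centraliser of $\mathfrak a$. Thus $Z$ has index two in $Z'=Z\langle j(z)\rangle$, and $\chi$ has an extension $\chi'$ to $Z'$ with $\chi'(j(z))\neq-1$. By the rank one case, $S_\alpha$ has a slow representation $\tau$ with central character $\chi'\circ j$. Let $v$ and $X_\alpha$ witness this.

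Let $MN$ be the standard parabolic subgroup whose Levi factor $M$ has the roots $\pm\alpha$, and put $M^1=ZM_0$, of finite index in $M$. Then $M^1=j(S_\alpha)C$, where $C$ is the centraliser of $\fg^\alpha$ in $M^1$, and $j^{-1}(C)=\langle z\rangle$. Choose an irreducible representation $\eta$ of $C$ in which the central subgroup $Z'$ acts by $\chi'$, and a smooth unit vector $v'$ for it. Then $\tau\otimes\eta$ descends to $M^1$, and $\pi=\Ind_{M^1N}^{\tilde S}(\tau\otimes\eta)$ has central character $\chi$.

Let $\bar N$ be opposite to $N$, and take $0\le\phi\in C_c^\infty(\bar N)$ with $\phi(e)>0$. The section $f$ supported in $\bar NM^1N$ with $f(\bar n)=\phi(\bar n)\,v\otimes v'$ is a smooth vector. Choose $X_0\in\ker\alpha$ such that all roots of $\mathfrak n$ are positive on $X=X_\alpha+X_0$. The elements $\exp tX_0$ are central in $C$, so they act by scalars in $\eta$. With $a_t=\exp tX$, a change of variables gives
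\[
|\langle\pi(a_t)f,f\rangle|=e^{-\frac t2\operatorname{tr}(\ad X|_{\mathfrak n})}\,|\langle\tau(\exp tX_\alpha)v,v\rangle|\int_{\bar N}\phi(\bar n)\phi(a_t\bar na_t^{-1})\dd\bar n.
\]
The integral tends to $\phi(e)\int\phi>0$. Since $\varrho(X)=\frac12\operatorname{tr}(\ad X|_{\mathfrak n})+\frac m2\alpha(X_\alpha)$, and the last term is the value of $\varrho$ for $S_\alpha$ at $X_\alpha$, the representation $\pi$ is slow.
\end{proof}

\begin{theorem}\label{thm:lorentz}
Let $S$ be a connected semisimple Lie group. Then $C^*(S,\sigma)=C^*_\red(S,\sigma)$ if and only if $(S,\sigma)$ is Lorentzian.
\end{theorem}
\begin{proof}
In the classification of the unitary dual of $\mathrm{Spin}(n,1)$, $n\geq2$, every irreducible representation that does not factor through $\mathrm{SO}_0(n,1)$ is square integrable or contained in the unitary principal series \cite{Thieleker}. In particular it is tempered. If $(S,\sigma)$ is Lorentzian, an irreducible $\sigma$-representation is a tensor product of such representations and representations of compact groups. So it is a tempered representation of $\tilde S$. The criterion of Lemma~\ref{lem:tempered} is the same for $\tilde S$ and for $(S,\sigma)$, so it is a tempered $\sigma$-representation.

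If $(S,\sigma)$ is not Lorentzian, then $\chi$ extends to a character $(\chi_i)_i$ of the centre of $\tilde S$ such that Proposition~\ref{prop:slow} applies to some $(S_i,\chi_i)$. Here we use that, if $z_i\notin\Delta$, the extensions take at least two values at $z_i$. Tensor a slow representation of $S_i$ with arbitrary representations of the other factors having the prescribed central characters. The result is a slow $\sigma$-representation, which is not tempered.
\end{proof}

\end{document}
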